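\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bN{\mathbb{N}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Explosion of stochastic Volterra equations]{A sharp explosion test for the stochastic Volterra equation with singular kernel and super-linear multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

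\begin{abstract}
We determine when the solution of the stochastic Volterra equation
$$
X_t=x+\frac{1}{\Gamma(H+1/2)}\int_0^t (t-s)^{H-1/2}\big(b(X_s)\,ds+\sigma(X_s)\,dB_s\big),\qquad 0<H<1/2,
$$
explodes. Suppose that $\sigma$ is super-linear and grows regularly, and that $b$ lies below an explicit scale determined by $\sigma$. Then explosion to $+\infty$ has positive probability if and only if $\int^\infty (y/\sigma(y))^{\frac1{2H}-1}dy<\infty$. For $\sigma(y)=y^\gamma$ this means $\gamma>\frac1{1-2H}$. If the drift exceeds that scale by a power, its sign alone decides. As an application, the rough $3/2$ volatility model explodes exactly when $H<1/6$. The proof rests on a conservation law, from which we show that the noise acts as a strong absorption term.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is finite time explosion for the stochastic Volterra equation (SVE)
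\begin{equation}\label{eq:main}
X_t=x+\int_0^tK(t-s)b(X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dB_s,\qquad K(t):=\frac{t^{\alpha-1}}{\Gamma(\alpha)}.
\end{equation}
Here $B$ is a one-dimensional Brownian motion, $b$ and $\sigma$ are locally Lipschitz, and
$$
\alpha=H+\tfrac12,\qquad H\in(0,\tfrac12).
$$
The kernel is singular at the origin, and in general $X$ is neither a Markov process nor a semimartingale. Such equations are used to model rough volatility, for which values of $H$ near $0.1$ have been reported \cite{GJR}.

For $H=1/2$, \eqref{eq:main} is an It\^o equation and Feller's test decides whether it explodes \cite[Section 5.5]{KS}. In particular, it never explodes when $b=0$, however fast $\sigma$ grows. For singular kernels, maximal solutions exist, and they are global under linear growth \cite{Zha,ALP}. Positivity and comparison are studied in \cite{ALP,Alf,CF}, and uniqueness for H\"older coefficients in \cite{MS,XZ}. Less is known about explosion. Gassiat \cite{Gas} used explosion caused by the drift, with additive noise, to study the rough Bergomi model. For the smooth kernel $K(t)=t$, every power $\sigma(y)=|y|^\gamma$ with $\gamma>1$ causes explosion \cite{GLMNS}.

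The closest earlier work is that of Bondi and Pulido \cite{BP}, who extended Feller's test to SVEs. They require a nonsingular kernel, so that the solution is a semimartingale, and this leaves the fractional kernel open (see Remark \ref{rmk:comparison}). As far as we know, it was not known whether \eqref{eq:main} can explode even when $b=0$ and $\sigma(y)=y^\gamma$.

The corresponding question for the heat equation on an interval with space-time white noise is much better understood. Mueller \cite{Mue91,Mue00} found the critical power $3/2$, and Salins \cite{Sal25} proved non-explosion at that power. Dissipative drifts are treated by Salins \cite{Sal22} and, on the whole space, by Han and Yi \cite{HY}. Accretive drifts are treated in \cite{Sal24,SZ}.

Our main result, Theorem \ref{thm:main}, gives a necessary and sufficient condition for \eqref{eq:main}. If $\sigma$ grows regularly and the drift is negligible in the sense of Definition \ref{def:negligible}, then $X$ explodes to $+\infty$ with positive probability if and only if
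\begin{equation}\label{eq:test}
\int^\infty\Big(\frac{y}{\sigma(y)}\Big)^{\frac1{2H}-1}dy<\infty .
\end{equation}
No sign condition on the solution is needed. Thus noise alone can cause explosion for every $H<1/2$. On the other hand, a super-linear noise for which \eqref{eq:test} fails prevents the explosion that a negligible super-linear drift would otherwise cause. We also treat dominant drifts. Together these results classify the coefficients $b(y)=\lambda y^\beta$, $\sigma(y)=y^\gamma$ with $\beta\ge1$, $\gamma>1$, except on one line in the $(\beta,\gamma)$-plane, which we leave open (Corollary \ref{cor:powers}).

The proof starts from the idea of Han and Yi \cite{HY}. They use the conservation law for the mass to bound the space-time integral of an absorption term, uniformly over local solutions, and this bound absorbs the other super-linear term. Equation \eqref{eq:main} also has a conservation law, in which the mass is a fractional integral of $X$. It need not have an absorption term, but we show that the noise supplies one. The conservation law gives a weak-type bound for the time integral of $\Phi(X)$, where $\Phi(y)=y(\sigma(y)/y)^{\alpha/H}$ (Theorem \ref{thm:occupation}). This bound absorbs the drift, so the mass stays finite. If \eqref{eq:test} fails, we show that explosion would need infinite mass (Lemma \ref{lem:mass}). If \eqref{eq:test} holds, the same bound controls the quadratic variation of the mass. Then a global solution would conserve a large initial mass and also lose most of it to absorption, which is impossible.

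Several other ideas are borrowed. The mass martingale goes back to \cite{Mue91}, and its quadratic variation is central in \cite{Sal25}, where a repelling drift is also used to remove a sign condition. Lemma \ref{lem:inputs} adapts the fractional moment and coarse-graining method of Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT} for pinning models. Lemmas \ref{lem:peaks} and \ref{lem:mass} use F.~Riesz's rising sun argument.

Section \ref{sec:prelim} contains the conservation law and a comparison principle. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

We close with notation. We write $f*g$ for convolution on $[0,\infty)$, $f_\pm$ for positive and negative parts, and $f^*(y):=\max_{[0,y]}|f|$. A time $T\in(0,\infty)$ is fixed throughout. The letter $N$ stands for constants that may change at each occurrence and may depend on $H,b,\sigma,T$. Further dependence is shown by subscripts when it matters, and $N_0,\dots,N_3$ are fixed constants. We write $f\asymp g$ if $N^{-1}g\le f\le Ng$.

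\section{Preliminaries}\label{sec:prelim}

We work on a filtered probability space satisfying the usual conditions. For uniformly Lipschitz coefficients, Picard iteration gives a unique continuous strong solution; see \cite[Section 3]{Zha} and \cite[Section 3]{ALP}. The coefficients may be random and predictable, provided they are bounded at $0$, and $x$ may be replaced by a bounded continuous adapted process. By localization, \eqref{eq:main} has a unique maximal solution on $[0,\zeta)$, where
$$
\tau_n:=\inf\{t\ge0:|X_t|\ge n\},\qquad \zeta:=\lim_{n\to\infty}\tau_n .
$$
The event of \emph{explosion to $+\infty$ by time $T$} is
$$
\cE_T:=\Big\{\zeta\le T,\ \sup_{t<\zeta}X_t=\infty\Big\}.
$$

We set $X_t:=x$ for $t<0$, and
$$
Z_t:=\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\qquad L(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)} .
$$
Since $K*L=1$, the stochastic Fubini theorem gives the \emph{conservation law}
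\begin{equation}\label{eq:conservation}
M_t:=\int_0^tL(t-r)X_r\,dr=x\int_0^tL(r)\,dr+Z_t,\qquad t<\zeta .
\end{equation}
We call $M_t$ the mass. To restart the equation at a time $s\in[0,\zeta)$, define for $t>0$
$$
J_s(t):=\int_0^\infty X_{s-a}|L'(t+a)|\,da,\qquad
I_s(t):=\int_0^tJ_s(r)\,dr=\int_0^\infty X_{s-a}\big(L(a)-L(t+a)\big)\,da,
$$
and $g_s:=K*J_s$. The function $g_s$ is the forward curve of \cite{ALP,AE}.

\begin{lemma}\label{lem:restart}
\begin{enumerate}[(i)]
\item Almost surely, for all $s,t\ge0$ with $s+t<\zeta$,
\begin{equation}\label{eq:local}
\int_0^tL(t-r)X_{s+r}\,dr=I_s(t)+Z_{s+t}-Z_s .
\end{equation}
\item If $S$ is a stopping time, then for $0<t<\zeta-S$,
\begin{equation}\label{eq:restart}
X_{S+t}=g_S(t)+\int_0^tK(t-r)\,dZ_{S+r}.
\end{equation}
\item We have $g_s(t)=\int_0^\infty X_{s-a}P_t(a)\,da$, where
$$
P_t(a):=\frac{\sin\pi\alpha}{\pi}\,\frac{t^\alpha}{a^\alpha(t+a)}
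$$
is a decreasing probability density on $(0,\infty)$. For each $r\in(0,\infty]$, the process $G_s(r):=\sup_{0<t\le r}g_s(t)$ is adapted and continuous on $[0,\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), subtract \eqref{eq:conservation} at time $s$ from \eqref{eq:conservation} at time $s+t$. By (i), the two sides of \eqref{eq:restart} have the same convolution with $L$. They are continuous and $K*L=1$, so (ii) follows. For (iii), differentiating $((t-r)/(r+a))^\alpha$ in $r$ shows that $\int_0^tK(t-r)|L'(r+a)|\,dr=P_t(a)$. Integrating in $a$ gives $\int P_t=K*L=1$. Finally, $G$ is continuous because $X$ is uniformly continuous on $(-\infty,u]$ for every $u<\zeta$.
\end{proof}

A decreasing density is a mixture of uniform densities on intervals $(0,a)$. Hence, for $f\ge0$,
\begin{equation}\label{eq:sun}
\int_{s-a}^sf(r)\,dr\le ya\ \text{ for all }a>0\quad\Longrightarrow\quad\int_0^\infty f(s-a)P_t(a)\,da\le y\ \text{ for all }t>0 .
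\end{equation}

For $\kappa>0$ let $K_\kappa(t):=t^{\alpha-1}E_{\alpha,\alpha}(-\kappa t^\alpha)$ be the Mittag-Leffler kernel. We use the following standard facts \cite{GKMR}:
$$
K_\kappa+\kappa K*K_\kappa=K,\qquad K_\kappa\ge0,\qquad \int_0^\infty K_\kappa\,dt=\frac1\kappa,\qquad K_\kappa(t)=\kappa^{\frac{1-\alpha}\alpha}K_1(\kappa^{1/\alpha}t).
$$

\begin{lemma}\label{lem:convolution}
Let $p>1/H$, $r>0$, $\kappa\ge1$, and let $\eta$ be predictable with $|\eta|\le1$. Then
$$
\bE\sup_{t\le r}\Big|\int_0^tK(t-s)\eta_s\,dB_s\Big|^p\le N_pr^{Hp},\qquad
\bE\sup_{t\le T}\Big|\int_0^tK_\kappa(t-s)\eta_s\,dB_s\Big|^p\le N_p\kappa^{(1-Hp)/\alpha}.
$$
\end{lemma}

\begin{proof}
Extend the kernels by zero to $\bR$. Then $\|K(\cdot+\delta)-K\|_{L_2(\bR)}=N\delta^H$. By Young's inequality, $K_1=K-K_1*K$ satisfies the same bound with $2N$. Also $K_1\in L_2$, since $0\le K_1\le K$ and $K_1\in L_1$. The Burkholder--Davis--Gundy inequality and Kolmogorov's criterion now give the first estimate for $r=1$. They also give a uniform bound for the $K_1$-convolution on each interval $[j,j+1]$. Brownian scaling finishes the proof. In the second estimate, the scaling factor is $\kappa^{-H/\alpha}$ and we sum over $\lceil T\kappa^{1/\alpha}\rceil$ unit intervals.
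\end{proof}

Comparison principles for SVEs appear in \cite{Alf,CF}. We include a short proof of the version that we need.

\begin{lemma}\label{lem:comparison}
Let $\tau\le T$ be a stopping time and $C$ a constant. For $i=1,2$, let $Y^i$ be continuous, adapted and bounded on $[0,\tau]$, and suppose that
$$
Y^i_t=\int_0^tK(t-s)\big(f^i_s\,ds+\sigma(Y^i_s)\,dB_s\big),\qquad 0<t\le\tau,
$$
where $f^i$ is predictable and $|f^i_s|\le Cs^{-\alpha}$. If $f^1-f^2\ge-C|Y^1-Y^2|$ on $(0,\tau]$, then $Y^1\ge Y^2$ on $(0,\tau]$.
\end{lemma}

\begin{proof}
Put $Y:=Y^1-Y^2$ and $f:=f^1-f^2+C|Y|\ge0$. Write $\sigma(Y^1)-\sigma(Y^2)=\lambda Y$ with $\lambda$ bounded and predictable. Then $Y=K*((f-C|Y|)\,ds+\lambda Y\,dB)$. In particular, $K*f$ is bounded and extends continuously to $0$. Let $V$ be the continuous solution on $[0,\tau]$ of
$$
V=K*\big((f-CV_+)\,ds+\lambda V_+\,dB\big),
$$
extended by zero to negative times. By uniqueness, it suffices to prove $V\ge0$.

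Suppose that $V$ attains a negative minimum at $t$. Since $V_0\ge0$, it has a last zero $s\in[0,t)$. The martingale $\int\lambda V_+\,dB$ is constant on $[s,t]$, because its quadratic variation is. Identity \eqref{eq:local} holds pathwise for $V$, and inverting it on $[s,t]$ gives
$$
V_t=\int_0^\infty V_{s-a}P_{t-s}(a)\,da+\int_s^tK(t-r)f_r\,dr>V_t .
$$
The inequality is strict because $V=0$ at negative times. This is a contradiction.
\end{proof}

\begin{remark}\label{rmk:monotone}
An initial value $x$ corresponds to the term $xL(s)$ in $f^i_s$. Localizing Lemma \ref{lem:comparison}, we see that solutions of \eqref{eq:main} are nondecreasing in $x$ and in $b$ as long as they exist. Taking $Y^2=0$, we see that $X\ge0$ if $x\ge0$, $b(0)\ge0$ and $\sigma(0)=0$.
\end{remark}

\section{Main results}\label{sec:main}

\begin{assumption}\label{ass:sigma}
The functions $b,\sigma:\bR\to\bR$ are locally Lipschitz, and $\sigma>0$ on $[x,\infty)$. Moreover:
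\begin{enumerate}[(i)]
\item There are $1<\gamma_1\le\gamma_2$ and $N_0\ge1$ such that, for all large $y$ and all $z\ge y$,
\begin{equation}\label{eq:growth}
N_0^{-1}(z/y)^{\gamma_1}\le\sigma(z)/\sigma(y)\le N_0(z/y)^{\gamma_2}.
\end{equation}
\item Near $+\infty$, the function $y^{-1/(1-2H)}\sigma(y)$ is comparable to a monotone function.
\end{enumerate}
\end{assumption}

For example, (i) and (ii) hold if $\sigma(y)\asymp y^\gamma(\log y)^a$ with $\gamma>1$ and $a\in\bR$. Condition (ii) is used only in Lemma \ref{lem:mass}. To a large level $y$ we attach a time, a mass and a drift:
$$
\ell(y):=\Big(\frac y{\sigma(y)}\Big)^{1/H},\qquad m(y):=y\,\ell(y)^{1-\alpha},\qquad \Phi(y):=y\,\ell(y)^{-\alpha}.
$$
These satisfy
\begin{equation}\label{eq:scales}
m=\ell\Phi,\qquad \sigma^2=m\Phi,\qquad \sigma^2\ell=m^2 ,
\end{equation}
and each changes by a bounded factor on $[y,2y]$. The integrand in \eqref{eq:test} is $m(y)/y$. So \eqref{eq:test} is equivalent to $\sum_km(2^k)<\infty$, and Assumption \ref{ass:sigma}(ii) says that $m$ is comparable to a monotone function.

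\begin{definition}\label{def:negligible}
A continuous function $f$ is \emph{negligible} if
$$
\int^\infty\frac{f^*(y)}{y\,\Phi(y)}\,dy<\infty,\qquad\text{or equivalently}\qquad\sum_k\frac{f^*(2^{k+1})}{\Phi(2^k)}<\infty ,
$$
where the sum is over large $k$.
\end{definition}

Functions of linear growth are negligible. By \eqref{eq:scales}, $\sigma^2$ is negligible exactly when \eqref{eq:test} holds.

\begin{theorem}\label{thm:main}
Let $H\in(0,1/2)$ and $T>0$, and let Assumption \ref{ass:sigma} hold.
\begin{enumerate}[(i)]
\item If \eqref{eq:test} fails and $b_+$ is negligible, then $\bP(\cE_T)=0$.
\item If \eqref{eq:test} holds and $b_-$ is negligible, then $\bP(\cE_T)>0$.
\item If $b(y)\le-y^\ep\Phi(y)$ for some $\ep>0$ and all large $y$, then $\bP(\cE_T)=0$.
\item If $b(y)\ge y^\ep\Phi(y)$ for some $\ep>0$ and all large $y$, then $\bP(\cE_T)>0$.
\end{enumerate}
In particular, if $b$ is negligible, then $\bP(\cE_T)>0$ if and only if \eqref{eq:test} holds.
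\end{theorem}

Explosion to $-\infty$ is decided by applying the theorem to $-X$.

\begin{remark}[Comparison with earlier results]\label{rmk:comparison}
The tests in \cite{BP} also cover finite boundary points, which we do not consider. They require $K(0)<\infty$, and their necessary and their sufficient conditions do not coincide in general. If we formally put $H=1/2$, then \eqref{eq:test} always fails and negligibility reads $\int^\infty b^*/\sigma^2\,dy<\infty$. This agrees with Feller's test. Equation \eqref{eq:main} can be represented by a parabolic equation whose noise acts at a single point \cite{MS}, but results for space-time white noise do not carry over. For instance, $H=1/4$ corresponds to the heat equation, and the critical power here is $2$ rather than $3/2$.
\end{remark}

\begin{remark}
The test has the following heuristic explanation. Near level $y$, the noise needs a time of order $\ell(y)$ to change $X$ by an amount of order $y$. A drift of size $\Phi(y)$ has the same effect in that time. A peak of height $y$ and duration $\ell(y)$ has mass of order $m(y)$. A path that climbs through all dyadic levels should therefore have mass of order $\sum_km(2^k)$ when it explodes.
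\end{remark}

The main estimate concerns nonnegative solutions, to which the general case will be reduced.

\begin{assumption}\label{ass:positive}
We have $x>0$, $b(0)\ge0$, $\sigma(0)=0$, and $\sigma>0$ on $(0,\infty)$.
\end{assumption}

\begin{theorem}\label{thm:occupation}
Let Assumptions \ref{ass:sigma} and \ref{ass:positive} hold, and let $b$ be negligible. Then
\begin{equation}\label{eq:occupation}
\sup_{y\ge1}\ \Phi(y)\,\bE\int_0^{T\wedge\zeta}1_{\{X_t\ge y\}}\,dt\le N(1+x).
\end{equation}
Moreover, for every negligible $f$ and every $\eta>0$,
\begin{equation}\label{eq:sublinear}
\bE\int_0^{T\wedge\zeta}|f(X_t)|\,dt\le N_{f,\eta}+\eta x .
\end{equation}
The constants do not depend on $x$.
\end{theorem}

\begin{corollary}\label{cor:powers}
Let $x>0$, and let $\sigma(y)=y^\gamma$ and $b(y)=\lambda y^\beta$ for $y\ge0$, where $\gamma>1$, $\beta\ge1$ and $\lambda\in\bR$. Put $\beta_*:=1+(\gamma-1)(1+\frac1{2H})$.
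\begin{enumerate}[(i)]
\item If $\lambda=0$ or $\beta<\beta_*$, then $\bP(\zeta<\infty)>0$ if and only if $\gamma>\frac1{1-2H}$.
\item If $\lambda\ne0$ and $\beta>\beta_*$, then $\bP(\zeta<\infty)>0$ if and only if $\lambda>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $X\ge0$ and $\Phi(y)=y^{\beta_*}$. Condition \eqref{eq:test} means $(\gamma-1)(1-2H)>2H$.
\end{proof}

\begin{corollary}[The rough $3/2$ model]\label{cor:32}
Let $b(y)=\lambda_1y+\lambda_2y^2$ and $\sigma(y)=\nu y^{3/2}$ for $y\ge0$, where $x,\nu>0$ and $\lambda_1,\lambda_2\in\bR$. Then $\zeta=\infty$ almost surely if and only if $H\ge1/6$. In that case, for any Brownian motion $W$ with $d\langle W,B\rangle=\rho\,dt$, the price
$$
\Pi_t:=\exp\Big(\int_0^t\sqrt{X_s}\,dW_s-\frac12\int_0^tX_s\,ds\Big)
$$
is a true martingale, whatever the value of $\rho\in[-1,1]$.
\end{corollary}

\begin{proof}
We have $\Phi(y)\asymp y^{\frac32+\frac1{4H}}$, so quadratic drifts are negligible. Condition \eqref{eq:test} means $H<1/6$. This proves the first claim. Under the measure with density $\Pi_{T\wedge\tau_n}$, the process $X$ solves up to $T\wedge\tau_n$ the same equation with $\lambda_2+\rho\nu$ in place of $\lambda_2$. That equation does not explode either. Hence $\bE[\Pi_T1_{\{\tau_n>T\}}]\to1$, and $\bE\Pi_T=1$.
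\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section \ref{sub:level} describes the solution near a single level. Section \ref{sub:uniform} derives bounds on local solutions from the conservation law and proves Theorem \ref{thm:occupation}. Section \ref{sub:mass} bounds from below the mass of an exploding solution, and Section \ref{sub:end} combines these results.

Assumptions \ref{ass:sigma} and \ref{ass:positive} are in force until the last step of Section \ref{sub:end}. Thus $X\ge0$, $J_s\ge0$ and $\cE_T=\{\zeta\le T\}$. After enlarging $N_0$, \eqref{eq:growth} holds for all $1\le y\le z$.

\subsection{Estimates near a single level}\label{sub:level}

\begin{lemma}\label{lem:doubling}
Let $b$ be negligible, $p>1$, $y\ge1$ and $r>0$, and let $S$ be a stopping time. On the event $\{S<\zeta,\ G_S(r)\le y\}$,
$$
\bP\big(X_t\ge2y\text{ for some }t\in[S,S+r]\cap[0,\zeta)\,\big|\,\cF_S\big)\le N_p\big(r/\ell(y)\big)^p .
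$$
The constant does not depend on $x$.
\end{lemma}

\begin{proof}
We may assume that $r/\ell(y)$ is small. From time $S$ until $X$ reaches $2y$, we have $|b(X)|\le N\Phi(y)$ and $\sigma(X)\le N\sigma(y)$. So the drift contributes at most $N\Phi(y)r^\alpha=Ny(r/\ell(y))^\alpha\le y/2$ in \eqref{eq:restart}, and the stochastic integral must reach $y/2$. By Lemma \ref{lem:convolution}, this has conditional probability at most $N_p(\sigma(y)r^H/y)^{p/H}=N_p(r/\ell(y))^p$.
\end{proof}

A strong mean reversion holds the solution near a prescribed level. Fix $N_1$ with $\int_{N_1}^\infty K_1\,dt\le1/6$.

\begin{lemma}\label{lem:tracking}
For $y>0$, $\kappa\ge1$ and $z\in\{0,3y\}$, let $Y$ solve
\begin{equation}\label{eq:tracking}
Y=z+K*\big(\kappa(3y-Y)\,ds+\sigma(Y)\,dB\big).
\end{equation}
There are numbers $e(y,\kappa)$ with the following properties.
\begin{enumerate}[(i)]
\item With probability at least $1-e(y,\kappa)$, we have $Y<4y$ on $[0,T]$ and $Y>2y$ on $[N_1\kappa^{-1/\alpha},T]$. If $z=3y$, the lower bound holds on all of $[0,T]$.
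\item For fixed $y$, $e(y,\kappa)\to0$ as $\kappa\to\infty$.
\item If $\ep>0$ and $\kappa(y):=y^{\ep/2}\ell(y)^{-\alpha}$, then $e(y,\kappa(y))\le1/y$ for large $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Remark \ref{rmk:monotone}, $Y\ge0$. The identity $K_\kappa+\kappa K*K_\kappa=K$ turns \eqref{eq:tracking} into
$$
Y_t-3y=(z-3y)\int_{\kappa^{1/\alpha}t}^\infty K_1(s)\,ds+\int_0^tK_\kappa(t-s)\sigma(Y_s)\,dB_s .
$$
Replace $\sigma(Y_s)$ by zero after $Y$ first reaches $4y$. If the resulting stochastic integral stays in $(-y/2,y/2)$ on $[0,T]$, the bounds in (i) hold. By Lemma \ref{lem:convolution}, we may therefore take
$$
e(y,\kappa):=\inf_{p>1/H}N_p\,\kappa^{1/\alpha}\Big(\frac{2\sigma^*(4y)}{y\,\kappa^{H/\alpha}}\Big)^p .
$$
This gives (ii). For $\kappa=\kappa(y)$, the ratio in parentheses is at most $Ny^{-\ep H/(2\alpha)}$, while $\kappa(y)$ grows at most polynomially. Taking $p$ large gives (iii).
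\end{proof}

\begin{lemma}\label{lem:climbing}
Let $n\in\bN\cup\{\infty\}$ and $y_k:=2^kx/3$. Suppose that $\kappa_k\ge1$ and
\begin{equation}\label{eq:push}
b\ge2\kappa_ky_k\quad\text{on }[y_k,4y_k],\qquad 0\le k<n .
\end{equation}
Put $t_0=t_1:=0$, and $t_{k+1}:=t_k+N_1\kappa_k^{-1/\alpha}$ for $k\ge1$. With probability at least $1-\sum_{k<n}e(y_k,\kappa_k)$,
$$
X_t\ge y_{k+1}\qquad\text{for all }0\le k<n\text{ and }t\in[t_{k+1},T]\cap[0,\zeta).
$$
\end{lemma}

\begin{proof}
Let $Y^k$ solve \eqref{eq:tracking} with parameters $y_k,\kappa_k$ and Brownian motion $B_{t_k+\cdot}-B_{t_k}$. Take $z=3y_0=x$ if $k=0$, and $z=0$ otherwise. If $y_k\le u\le R$ and $0\le v\le4y_k$, then \eqref{eq:push} and the local Lipschitz property of $b$ give
$$
b(u)-\kappa_k(3y_k-v)\ge-N_{k,R}|u-v| .
$$
By \eqref{eq:restart}, the inequality $J_{t_k}\ge0$ and Lemma \ref{lem:comparison}, we have $X_{t_k+t}\ge Y^k_t$ until $X_{t_k+t}$ drops below $y_k$ or explodes, or $Y^k_t$ reaches $4y_k$. On the event that every $Y^k$ satisfies the bounds of Lemma \ref{lem:tracking}(i), the claim follows by induction on $k$.
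\end{proof}

\begin{remark}\label{rmk:girsanov}
Let $\vartheta$ be Lipschitz with compact support in $\{\sigma>0\}$. Then $\vartheta/\sigma$ is bounded. By Girsanov's theorem, the maximal solutions with drifts $b$ and $b+\vartheta$ have equivalent laws up to time $T$. This does not use Assumption \ref{ass:positive}. So, in proving that an event has positive probability, we may assume \eqref{eq:push} for finitely many $k$ with $\kappa_k$ as large as we wish.
\end{remark}

\subsection{Uniform bounds on local solutions}\label{sub:uniform}

In this subsection $b$ is negligible, $n>x$, and
$$
\tau:=\tau_n\wedge T,\qquad D:=\bE\int_0^\tau|b(X_t)|\,dt<\infty .
$$
No constant depends on $x$ or $n$. Given a level $h\ge1$, write $\ell=\ell(h)$, $m=m(h)$ and $s_j:=j\ell$. We call $[s_j,s_{j+1}]$ the $j$th block. The mass entering it and the mass leaving it are
$$
A_j:=I_{s_j}(\ell),\qquad O_j:=\int_{s_j}^{s_{j+1}}L(s_{j+1}-r)X_r\,dr=A_j+Z_{s_{j+1}}-Z_{s_j}.
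$$
The last equality is \eqref{eq:local}. For $0\le i<j$, the mass sent from block $i$ to block $j$ is
$$
O_{ij}:=\int_{s_i}^{s_{i+1}}\big(L(s_j-r)-L(s_{j+1}-r)\big)X_r\,dr .
$$
We use $A_j$ only when $s_j<\tau$, and $O_i$, $O_{ij}$ only when $s_{i+1}<\tau$. By definition,
\begin{equation}\label{eq:balance}
O_i=\sum_{j>i}O_{ij},\qquad A_j=x\int_{s_j}^{s_{j+1}}L(r)\,dr+\sum_{0\le i<j}O_{ij}.
\end{equation}
For $k\ge1$, the mean value theorem gives $O_{i,i+1+k}\le k^{-1-\alpha}O_i$. Since $\alpha>1/2$, we get
$$
\sum_{j>i}O_{ij}^{2/3}\le N_2O_i^{2/3},\qquad N_2:=1+\sum_{k\ge1}k^{-2(1+\alpha)/3}<\infty .
$$
For a number $R\ge1$ to be chosen, set
$$
\phi(z):=\min\{z,R^{1/3}z^{2/3}\},\qquad\psi(z):=\min\{z,N_2R^{1/3}z^{2/3}\},\qquad z\ge0 .
$$
Both functions are concave, nondecreasing and $1$-Lipschitz, and
\begin{equation}\label{eq:split}
\sum_{j>i}\phi(O_{ij}/m)\le\psi(O_i/m).
\end{equation}
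The next lemma is the source of the absorption.

\begin{lemma}\label{lem:block}
There is $R\ge1$ with the following property. For each $\ep\in(0,1)$ there are $c_\ep>0$ and $h_\ep\ge1$ such that, for $h\ge h_\ep$ and on $\{s_i<\tau\}$,
$$
\bE\big[1_{\{s_{i+1}<\tau\}}\psi(O_i/m)\,\big|\,\cF_{s_i}\big]\le\phi(A_i/m)-c_\ep1_{\{A_i\ge\ep m\}}+D_i/m,
$$
where $D_i:=\bE\big[\int_{s_i}^{s_{i+1}\wedge\tau}|b(X_t)|\,dt\,\big|\,\cF_{s_i}\big]$.
\end{lemma}

\begin{proof}
We condition on $\cF_{s_i}$ throughout. Put $z:=A_i/m$ and
$$
U_t:=z+\big(Z_{(s_i+t)\wedge\tau}-Z_{s_i}\big)/m,\qquad Q(t):=\int_0^tL(t-r)X_{s_i+r}\,dr,\qquad 0\le t\le\ell .
$$
The function $I_{s_i}$ is nondecreasing and concave, and it vanishes at $0$. So \eqref{eq:local} gives
\begin{equation}\label{eq:UQ}
0\le mU_t-Q(t)=I_{s_i}(\ell)-I_{s_i}(t)\le zm(1-t/\ell)\qquad\text{if }s_i+t\le\tau .
\end{equation}
In particular $U\ge0$, and $U_\ell=O_i/m$ on $\{s_{i+1}<\tau\}$. If $z<\ep$, the claim follows from $\psi(u)\le u$ and $\phi(z)=z$. From now on let $z\ge\ep$. Fix $\delta\in(0,1)$ with $N_2\delta^{2/3}\le1/4$.

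\emph{(Step 1). (Mass that persists produces quadratic variation.)}
Suppose that $s_{i+1}<\tau$ and $U>\delta z$ on $[0,\ell]$. By \eqref{eq:UQ}, $Q(t)\ge\delta zm/2$ for $t\ge(1-\delta/2)\ell$. Since $m\ell^\alpha=h\ell$,
$$
\int_{s_i}^{s_{i+1}}X_r\,dr=(K*Q)(\ell)\ge2czh\ell,\qquad c:=\frac{(\delta/2)^{1+\alpha}}{2\Gamma(1+\alpha)} .
$$
Let $h_\ep:=1/(c\ep)$ and $y:=czh\ge1$. Then $\int_{s_i}^{s_{i+1}}X_r1_{\{X_r\ge y\}}\,dr\ge y\ell$. Also $\sigma(u)^2\ge N_0^{-2}\sigma(y)^2u/y$ for $u\ge y$. With \eqref{eq:growth} and \eqref{eq:scales}, this gives
$$
\langle U\rangle_\ell\ge N_0^{-2}\frac{\sigma(y)^2}{\sigma(h)^2}\ge N_0^{-4}\min\{(cz)^{2\gamma_1},(cz)^{2\gamma_2}\}=:z^2q(z).
$$
Because $\gamma_1>1$, the function $q$ is positive and increasing, and $q(z)\to\infty$ as $z\to\infty$.

\emph{(Step 2). (Reduction to Brownian motion.)}
Let $w$ be a Brownian motion started at $1$ and stopped at $\delta$. We claim that
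\begin{equation}\label{eq:BM}
\bE\big[1_{\{s_{i+1}<\tau\}}\psi(U_\ell)\big]\le\bE\psi(zw_{q(z)})+D_i/m .
\end{equation}
Extend $\psi|_{[\delta z,\infty)}$ to $\bR$ by odd reflection about the point $(\delta z,\psi(\delta z))$. Let $\Psi(u,r)$ be the solution of $\Psi_r=\frac12\Psi_{uu}$ obtained by convolving this extension with the heat kernel. Then $0\le\Psi_u\le1$ and $\Psi(\delta z,r)=\psi(\delta z)$, so $\Psi\ge0$ for $u\ge\delta z$. Optional stopping and scaling give $\Psi(z,z^2q(z))=\bE\psi(zw_{q(z)})$.

Let $F$ be the event that $U_t=\delta z$ or $\langle U\rangle_t=z^2q(z)$ for some $t\le\ell$. Let $\theta$ be the first such time, with $\theta:=\ell$ off $F$. By Step 1, $\{s_{i+1}<\tau\}\subset F$. The process $\Psi(U_t,z^2q(z)-\langle U\rangle_t)$ is nonnegative up to time $\theta$, and on $F$ its value at $\theta$ is $\psi(U_\theta)$. It\^o's formula therefore gives
$$
\bE[1_F\psi(U_\theta)]\le\Psi(z,z^2q(z))+\frac1m\bE\int_{s_i}^{(s_i+\theta)\wedge\tau}|b(X_t)|\,dt .
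$$
On $[\theta,\ell]$ we use the conditional Jensen inequality and the Lipschitz bound for $\psi$. This adds at most the remaining part of $D_i/m$, and \eqref{eq:BM} follows.

\emph{(Step 3). (Choice of $R$.)}
As $r\to\infty$, we have $w_r\to\delta$ almost surely while $\bE w_r=1$. Hence $\bE w_r^{2/3}\to\delta^{2/3}$. Choose $R\ge1$ such that $N_2\bE w_{q(z)}^{2/3}\le1/2$ for $z\ge R$. For such $z$,
$$
\bE\psi(zw_{q(z)})\le\tfrac12R^{1/3}z^{2/3}=\tfrac12\phi(z)\le\phi(z)-\tfrac12 .
$$
Now let $\ep\le z<R$. The function $\chi(u):=u-\psi(u)$ is nonnegative, convex and nondecreasing. Since $w$ is a martingale,
$$
\bE\psi(zw_{q(z)})=z-\bE\chi(zw_{q(z)})\le\phi(z)-\bE\chi(\ep w_{q(\ep)}).
$$
The last expectation is positive, because $w_{q(\ep)}$ is unbounded and $\chi(u)>0$ for large $u$. Take $c_\ep:=\min\{1/2,\bE\chi(\ep w_{q(\ep)})\}$.
\end{proof}

\begin{lemma}\label{lem:inputs}
For $\ep\in(0,1)$ and $h\ge h_\ep$,
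$$
m\sum_{j\ge0}\bP(s_j<\tau,\ A_j\ge\ep m)\le N_\ep(x+D).
$$
\end{lemma}

\begin{proof}
Since $\phi$ is subadditive, \eqref{eq:balance} and \eqref{eq:split} give
$$
\sum_{j\ge0}1_{\{s_j<\tau\}}\phi(A_j/m)\le\frac{Nx}m+\sum_{i\ge0}1_{\{s_{i+1}<\tau\}}\psi(O_i/m).
$$
Both sums are bounded, because $X\le n$ up to time $\tau$. Take expectations and apply Lemma \ref{lem:block}. The terms containing $\phi$ cancel, and the claim remains.
\end{proof}

Next we pass from the mass to the supremum. Let $\cC(h)$ be the expected number of indices $j\ge0$ such that $s_j<\tau$ and $X\ge h$ somewhere on $[s_j,s_{j+1}\wedge\tau]$. Recall that the grid $s_j=j\ell(h)$ depends on $h$.

\begin{lemma}\label{lem:peaks}
We have $\sup_{h\ge1}m(h)\,\cC(h)\le N(1+x+D)$.
\end{lemma}

\begin{proof}
Let $F_j$ be the event that $j$ is counted in $\cC(h)$ and $A_j<\ep m$. Since $L(a)-L(a+\ell)\ge\ell|L'(a+\ell)|$, on $F_j$ we have
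$$
\ell^\alpha\int_0^\infty X_{s_j-a}(a+\ell)^{-1-\alpha}\,da\le N\ep h .
$$
Also $P_t(a)\le t^\alpha a^{-1-\alpha}$. So there is $N_3=N_3(H)$ such that, with $y:=N_3\ep h$, on $F_j$,
\begin{equation}\label{eq:light}
\int_{s_{j-2}}^{s_j}X_r\,dr<y\ell,\qquad\int_{-\infty}^{s_{j-2}}X_rP_t(s-r)\,dr\le y\quad\text{for }s\ge s_{j-1},\ t\le2\ell .
\end{equation}
We take $\ep\le1/(4N_3)$, so that $4y\le h$. For now we also assume that $h\ge h_\ep$ and $y\ge1$.

On $F_j$, let $u$ minimize $\Lambda(s):=\int_{s_{j-2}}^s(X_r-y)\,dr$ over $[s_{j-2},s_j]$. By \eqref{eq:light}, $\Lambda(s_j)<-y\ell\le\Lambda(s)$ for $s\in[s_{j-2},s_{j-1}]$. Hence $u>s_{j-1}$, and $X_u\le y$ because $u$ is a minimum point. If $j=0$, then $\Lambda$ is strictly decreasing and $u=0$. So $u\ge0$ in all cases.

Let $v$ be the first time in $[u,\infty)$ at which $X=y$. It precedes the first time in $[s_j,s_{j+1}\wedge\tau]$ at which $X\ge h$. Since $\Lambda$ is nonincreasing on $[u,v]$, we have $\Lambda(v)=\min_{[s_{j-2},v]}\Lambda$. Apply \eqref{eq:sun} to $X1_{[s_{j-2},v]}$ and add the second bound in \eqref{eq:light}. This gives $G_v(2\ell)\le2y$.

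Define the stopping time
$$
S_j:=\inf\big\{s\in[s_{j-1}\vee0,\,s_{j+1}\wedge\tau]:X_s\ge y,\ G_s(2\ell)\le2y\big\},\qquad\inf\emptyset:=\infty .
$$
We have shown that, on $F_j$, $S_j<\tau$ and $X$ reaches $4y$ during $[S_j,S_j+2\ell]$. Put $\varrho:=\ell(h)/\ell(y)$. Then $\varrho\le N\ep^{(\gamma_1-1)/H}$ by \eqref{eq:growth}. Lemma \ref{lem:doubling} at level $2y$ gives
$$
\bP(F_j)\le N_p\varrho^p\,\bP(S_j<\tau).
$$
If $S_j<\tau$, then $S_j$ lies in a block of length $\ell(y)$ that is counted in $\cC(y)$. Each such block meets at most $3+\varrho^{-1}$ of the intervals $[s_{j-1},s_{j+1}]$. Moreover, $m(h)/m(y)=\varrho^{1-\alpha}/(N_3\ep)$. Together with Lemma \ref{lem:inputs}, this yields
$$
m(h)\cC(h)\le N_\ep(x+D)+N_p\,\ep^{(p-1)(\gamma_1-1)/H-1}\,m(y)\cC(y).
$$
Choose $p$ so that the exponent of $\ep$ is positive. Then choose $\ep$ so that the coefficient of $m(y)\cC(y)$ is at most $1/2$.

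The levels $h\ge1$ that we excluded form a bounded set, and there $m(h)\cC(h)\le m(h)(1+T/\ell(h))\le N$. The supremum in the statement is finite, since $\cC(h)=0$ for $h>n$. Taking the supremum over $h$ and absorbing the last term proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:occupation}}]
By Lemma \ref{lem:peaks} and \eqref{eq:scales},
$$
\bE\int_0^\tau1_{\{X_t\ge h\}}\,dt\le\ell(h)\cC(h)\le\frac{N(1+x+D)}{\Phi(h)},\qquad h\ge1 .
$$
Hence, for negligible $f$ and $k\ge0$,
$$
\bE\int_0^\tau|f(X_t)|\,dt\le Tf^*(2^k)+N(1+x+D)\sum_{i\ge k}\frac{f^*(2^{i+1})}{\Phi(2^i)} .
$$
Take $f=b$, and $k$ so large that the coefficient of $D$ is at most $1/2$. This gives $D\le N(1+x)$. Insert this in the two displays and let $n\to\infty$. The first display gives \eqref{eq:occupation}. The second, with $k$ large, gives \eqref{eq:sublinear}.
\end{proof}

\subsection{The mass of an exploding solution}\label{sub:mass}

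\begin{lemma}\label{lem:mass}
Suppose that $b$ is negligible and \eqref{eq:test} fails. Then $M_{\tau_{2^k}}\to\infty$ as $k\to\infty$, almost surely on $\{\zeta\le T\}$.
\end{lemma}

\begin{proof}
Write $\ell_i:=\ell(2^i)$, and fix $i_0\ge1$ with $2^{i_0}>x$.

\emph{(Step 1). (Most levels are crossed slowly.)}
Let $\delta\in(0,1)$, $t\in[0,T]$ and $\Sigma=\{i_1<\dots<i_d\}\subset\{1,2,\dots\}$. Let $F(t,\Sigma)$ be the event that there are times $0\le u_1\le v_1\le u_2\le\dots\le v_d<\zeta$ such that, for every $r$,
$$
u_r,v_r\in[t-\delta\ell_{i_r},t+\delta\ell_{i_r}],\qquad G_{u_r}(\infty)\le2^{i_r},\qquad X_{v_r}\ge2^{i_r+1}.
$$
Put $V_0:=0$ and define stopping times, with the infima taken over $s<\zeta$, by
$$
U_r:=\inf\{s\ge V_{r-1}\vee(t-\delta\ell_{i_r}):G_s(\infty)\le2^{i_r}\},\qquad V_r:=\inf\{s\ge U_r:X_s\ge2^{i_r+1}\}.
$$
On $F(t,\Sigma)$, induction gives $U_r\le u_r$ and $V_r\le v_r$. Hence $V_r-U_r\le2\delta\ell_{i_r}$ for all $r$. Applying Lemma \ref{lem:doubling} with $p=2$ at $U_d,\dots,U_1$ in turn, we get
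$$
\bP(F(t,\Sigma))\le(N\delta^2)^d .
$$

By \eqref{eq:growth}, there is a set $\mathbb T_n\subset[0,T]$ of at most $N\delta^{-1}2^{n\gamma_2/H}$ points such that every point of $[0,T]$ is within $\frac\delta2\min_{1\le i\le n}\ell_i$ of it. Consider the union of $F(t,\Sigma)$ over $t\in\mathbb T_n$ and over $\Sigma\subset\{1,\dots,n\}$ with $|\Sigma|\ge n/2$. If $N\delta^2<1$, its probability is at most
$$
N\delta^{-1}2^{n\gamma_2/H}\,2^n\,(N\delta^2)^{n/2}.
$$
Fix $\delta$ so small that this is summable in $n$. By the Borel--Cantelli lemma, there is almost surely a finite $n_0$ such that the union does not occur for any $n\ge n_0$.

\emph{(Step 2). (Each slow crossing contributes mass.)}
Fix a path with $\zeta\le T$ and $n_0<\infty$. Let $k$ be large and put $\tau:=\tau_{2^{k+1}}$. For $i_0\le i\le k$, let $\rho_i$ minimize
$$
\Lambda_i(s):=\int_0^s(X_r-2^i)\,dr
$$
over $(-\infty,\tau]$, and put $\rho_{k+1}:=\tau$. Since $x<2^i<X_\tau$, we have $0<\rho_i<\tau$ and $X_{\rho_i}=2^i$. Since $\Lambda_{i+1}(s)=\Lambda_i(s)-2^is$, we have $\rho_i\le\rho_{i+1}$. Minimality and \eqref{eq:sun} give
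\begin{equation}\label{eq:minimal}
G_{\rho_i}(\infty)\le2^i,\qquad\int_{\rho_i}^{\rho_{i+1}}X_r\,dr\ge2^i(\rho_{i+1}-\rho_i).
\end{equation}

Put $a_i:=\tau-\rho_i$. Call $i\in[i_0,k]$ \emph{fast} if $a_i\le\delta\ell_i/2$, and \emph{slow} otherwise. Let $n_0\le n\le k$, let $\Sigma$ be the set of fast indices $i\le n$, and let $t\in\mathbb T_n$ be closest to $\tau$. The pairs of times $(\rho_i,\rho_{i+1})$, $i\in\Sigma$, show that $F(t,\Sigma)$ occurs. So $|\Sigma|<n/2$, and at least $n/2-i_0$ indices $i\le n$ are slow. Put $r_0:=n_0\vee2i_0$, which does not depend on $k$. It follows that, for $r_0\le r\le k/3$, the $r$th slow index exists and lies in $[r,3r]$.

By \eqref{eq:minimal} and summation by parts,
\begin{align*}
\Gamma(1-\alpha)M_\tau&\ge\sum_{i=i_0}^k2^i(a_i-a_{i+1})a_i^{-\alpha}\ge\sum_{i=i_0}^k2^i\big(a_i^{1-\alpha}-a_{i+1}^{1-\alpha}\big)\\
&\ge\frac12\sum_{i=i_0}^k2^ia_i^{1-\alpha}\ge\frac12\Big(\frac\delta2\Big)^{1-\alpha}\sum_{i\text{ slow}}m(2^i).
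\end{align*}
We now use Assumption \ref{ass:sigma}(ii). If $m$ is comparable to a nondecreasing function, it is bounded below, and the last sum tends to infinity with $k$. If $m$ is comparable to a nonincreasing function, the sum is at least $N^{-1}\sum_{r_0\le r\le k/3}m(2^{3r})$. This also tends to infinity, because $\sum_im(2^i)=\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:end}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Steps 1--4 use Assumption \ref{ass:positive}, and Step 5 removes it.

\emph{(Step 1). (Proof of (i).)}
By Remark \ref{rmk:monotone}, we may replace $b$ by $b_+$. Then $b$ is negligible. By \eqref{eq:conservation} and \eqref{eq:sublinear},
$$
\sup_n\bE M_{\tau_n\wedge T}\le Nx+\bE\int_0^{T\wedge\zeta}|b(X_t)|\,dt<\infty .
$$
Since $M\ge0$, Lemma \ref{lem:mass} and Fatou's lemma give $\bP(\zeta\le T)=0$.

\emph{(Step 2). (Proof of (ii) for large $x$.)}
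By Remark \ref{rmk:monotone}, we may replace $b$ by $-b_-$. Then $b$, $\sigma^2$ and the identity function are all negligible. On $\{\zeta>T\}$, convolving \eqref{eq:conservation} with $K$ gives
$$
xT=\int_0^TX_t\,dt-(K*Z)(T).
$$
By Doob's inequality,
$$
xT\,\bP(\zeta>T)\le\bE\int_0^{T\wedge\zeta}\big(X_t+N|b(X_t)|\big)\,dt+N\Big(\bE\int_0^{T\wedge\zeta}\sigma(X_t)^2\,dt\Big)^{1/2}.
$$
By \eqref{eq:sublinear}, the right-hand side is $o(x)$ as $x\to\infty$. Thus, for every $T>0$,
\begin{equation}\label{eq:large}
\bP(\zeta\le T)\to1\qquad\text{as }x\to\infty .
\end{equation}

\emph{(Step 3). (Proof of (ii) for every $x>0$.)}
Fix $n\in\bN$. Apply Remark \ref{rmk:girsanov} and Lemma \ref{lem:climbing} with $\kappa_0,\dots,\kappa_{n-1}$ so large that $t_n\le T/4$ and $\sum_{k<n}e(y_k,\kappa_k)<1$. Then, with positive probability, either $\zeta\le T/2$, or $\zeta>T/2$ and $X\ge y_n$ on $[T/4,T/2]$. In the second case, for $0<t\le T/2$,
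$$
J_{T/2}(t)\ge y_n\big(L(t)-L(t+T/4)\big)\ge x'L(t),\qquad x':=\big(1-(2/3)^\alpha\big)y_n .
$$
Let $X'$ solve \eqref{eq:main} with initial value $x'$ and Brownian motion $B_{T/2+\cdot}-B_{T/2}$. In the second case, \eqref{eq:restart} and Lemma \ref{lem:comparison} give $X_{T/2+t}\ge X'_t$ for $t\le T/2$, as long as both exist. The process $X'$ is independent of $\cF_{T/2}$. By \eqref{eq:large}, it explodes by time $T/2$ with positive probability if $n$ is large. Hence $\bP(\zeta\le T)>0$.

\emph{(Step 4). (Proof of (iii) and (iv).)}
Let $\kappa(y)$ be as in Lemma \ref{lem:tracking}(iii), so that $y\kappa(y)=y^{\ep/2}\Phi(y)$.

In case (iii), for large $y$ we have $x\le3y$ and $b(u)\le\kappa(y)(3y-u)$ on $[0,4y]$. Indeed, $b$ is bounded above on $[0,\infty)$, nonpositive on $[2y,3y]$, and at most $-y\kappa(y)$ on $[3y,4y]$. Let $Y$ solve \eqref{eq:tracking} with $z=3y$ and $\kappa=\kappa(y)$. By Lemma \ref{lem:comparison}, $X\le Y$ until one of them reaches $4y$. So $\bP(\zeta\le T)\le e(y,\kappa(y))\le1/y$, and we let $y\to\infty$.

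In case (iv), \eqref{eq:push} holds with $\kappa_k:=\kappa(y_k)$ for all large $k$, and the series $\sum_ke(y_k,\kappa_k)$ and $\sum_k\kappa_k^{-1/\alpha}$ converge. By Remark \ref{rmk:girsanov}, we may replace any finite number of initial $\kappa_k$ by arbitrarily large constants. We can thus arrange that \eqref{eq:push} holds for all $k$, that $\sum_ke(y_k,\kappa_k)<1$, and that $\sup_kt_k<T$. By Lemma \ref{lem:climbing} with $n=\infty$, we have $\zeta\le\sup_kt_k$ with positive probability.

\emph{(Step 5). (Solutions of either sign.)}
An increasing affine change of the state variable preserves the hypotheses of the theorem, possibly with a smaller $\ep$. So we may assume that $x=3$ and $\sigma>0$ on $[1/2,\infty)$. Choose locally Lipschitz $\hat b,\hat\sigma$ that agree with $b,\sigma$ on $[1/2,\infty)$ and satisfy Assumption \ref{ass:positive}. For $\kappa\ge1$, choose a Lipschitz function $\vartheta_\kappa\ge0$ supported in $[1/2,5]$ such that $b+\vartheta_\kappa\ge2\kappa$ on $[1,4]$.

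Let $\hat X$, $\hat X^\kappa$ and $X^\kappa$ be the solutions with coefficients $(\hat b,\hat\sigma)$, $(\hat b+\vartheta_\kappa,\hat\sigma)$ and $(b+\vartheta_\kappa,\sigma)$, respectively. Steps 1--4 apply to $\hat X$ and $\hat X^\kappa$. By Lemma \ref{lem:climbing} with $n=1$, outside an event of probability at most $e(1,\kappa)$, we have $\hat X^\kappa\ge2$ up to time $T$ or its explosion. In that case $X^\kappa=\hat X^\kappa$ up to the same time, by uniqueness.

In cases (i) and (iii), $\hat X^\kappa$ is almost surely bounded on $[0,T]$. Since $X\le X^\kappa$ while both exist, $\bP(\cE_T)\le e(1,\kappa)$. We let $\kappa\to\infty$.

In cases (ii) and (iv), $\hat X$ explodes by time $T$ with some probability $p_0>0$, and $\hat X^\kappa\ge\hat X$ while both exist. So $X^\kappa$ explodes to $+\infty$ by time $T$ with probability at least $p_0-e(1,\kappa)$, which is positive for large $\kappa$. Remark \ref{rmk:girsanov} then gives $\bP(\cE_T)>0$.
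\end{proof}

\end{document}
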